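\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Representations that do not lift to the spin group]{Representations of symmetric groups\\that do not lift to the spin group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric group, spin group, Stiefel--Whitney classes, skew tableaux, core towers}
\subjclass[2020]{05E10, 20C30, 05A17, 05A15}

\begin{document}
\begin{abstract}
  We find a closed formula, valid for all $n\geq 4$, for the number of irreducible representations of $S_n$ that do not lift to the spin group.
  For any fixed partition $\mu$, we also count the partitions $\lambda$ of $n$ for which $\lambda/\mu$ has an odd number of standard tableaux.
  The case $\mu=(1,1)$ is the formula of Ayyer, Prasad and Spallone for representations with non-trivial determinant.
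  Failures to lift to the pin group are counted asymptotically for all $n$, and exactly on a set of positive lower density.
  Finally, for each $d$, a matrix product formula counts the irreducible representations whose first $d$ Stiefel--Whitney classes are not all zero.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Let $\lambda$ be a partition of $n$, and let $\rho_\lambda:S_n\to \mathrm O(V_\lambda)$ be the corresponding irreducible real representation.
There are two successive obstructions to lifting $\rho_\lambda$ along
\begin{displaymath}
  \Spin(V_\lambda)\to \mathrm{SO}(V_\lambda)\to \mathrm O(V_\lambda),
\end{displaymath}
namely the Stiefel--Whitney classes $w_1=\det\rho_\lambda$ and $w_2$.
As in \cite{APS}, $\lambda$ is called \emph{chiral} when the first is non-trivial.
We call $\lambda$ \emph{obstructed} when either is non-trivial, that is, when $\rho_\lambda$ has no lift to $\Spin(V_\lambda)$.

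Ayyer, Prasad and Spallone \cite{APS} found the number $b(n)$ of chiral partitions of $n$.
Their count has since been extended to Coxeter groups \cite{GhS} and to generalized symmetric groups \cite{AG}.
For the second obstruction, Ganguly and Spallone \cite{GS} gave a criterion in terms of character values, and showed that the proportion of obstructed partitions tends to zero.
Bhalerao, Ganguly and Spallone \cite{BGS} recently proved the corresponding limit for every class $w_d$.
With the lifting problem as motivation, Khanna \cite{Kodd,Keven} studied the dimensions of the $V_\lambda$ modulo $4$.
To our knowledge, the number $b_{\Spin}(n)$ of obstructed partitions has not been determined before.
For $n=1,2,\dotsc$ it is
\begin{displaymath}
  0, 1, 2, 4, 6, 9, 14, 18, 28, 30, 44, 46, 74, 80, 128, 150, 246, 196, 240, 148,\dotsc.
\end{displaymath}

To state our formula, fix a power of two $m=2^\ell$.
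Each $n\geq m$ has a unique expansion
\begin{equation}
  \label{eq:n}
  n = c + 2^{k_1} + \dotsb + 2^{k_r},\qquad 0\leq c<m,\quad \ell\leq k_1<\dotsb<k_r.
\end{equation}
Write $k=k_1$, $P=2^{k_2+\dotsb+k_r}$, $\pi_j=2^{\binom k2-\binom j2}$, and
\begin{displaymath}
  F_m(\alpha,\beta,\delta) = P\Big(\alpha\pi_\ell+\beta 2^{k-\ell}+\delta\sum_{j=\ell}^{k-1}4^{j-\ell}\pi_{j+1}\Big).
\end{displaymath}
With $m=2$, the main theorem of \cite{APS} reads $b(n)=F_2(c,1,1)$.
We also need the numbers
\begin{displaymath}
  u_i=\frac{4^i-3\cdot 2^i+8}{3\cdot 2^{i+2}},\qquad
  R=\sum_{\substack{i\in I\\ i-1\in I}}u_{i-1}+\sum_{\substack{i\in I\\ i-1\notin I}}\frac{2^{i-1}-1}4,
\end{displaymath}
where $I=\{k_2,\dotsc,k_r\}$.
Put $\eta=1$ if $k+1\in I$, and $\eta=0$ otherwise.

\begin{theorem}
  \label{theorem:spin}
  Let $n\geq 4$ have the expansion \eqref{eq:n} with $m=4$.
  Then
  \begin{displaymath}
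    b_{\Spin}(n)=T(n)+E(n)+G(n),
  \end{displaymath}
  where $T(n)$ and $E(n)$ are given by
  \begin{displaymath}
    \begin{array}{c|cccc}
      c & 0 & 1 & 2 & 3\\ \hline
      T(n) & F_4(0,2,4) & F_4(2,2,4) & F_4(2,4,8) & F_4(2,8,8)\\
      E(n) & F_4(1,1,2) & F_4(1,1,2) & F_4(0,2,0) & F_4(0,2,0)
    \end{array}
  \end{displaymath}
  and $G(n)=R\,b(n)+P(G_0+\eta G_1)$.
  Here, for $c\in\{0,1\}$,
  \begin{align*}
    G_0&=\sum_{j=2}^{k-1}(4^{j-2}-2^{j-2})\pi_{j+1}
      +\sum_{j=1}^{k-2}4^{j-1}\pi_{j+1}\Big(u_{j-1}+\sum_{i=j+1}^{k-2}u_i\Big)
      +c\,\pi_1\sum_{i=1}^{k-2}u_i,\\
    G_1&=2^{k-3}-\tfrac13(4^{k-1}-1),
  \end{align*}
  while for $c\in\{2,3\}$,
  \begin{displaymath}
    G_0=
    \begin{cases}
      c-1&\text{if }k=2,\\
      (c-1)\binom{2^{k-1}}2-4^{k-2}&\text{if }k>2,
    \end{cases}
    \qquad G_1=-\tfrac23(c-1)(4^{k-1}-1).
  \end{displaymath}
\end{theorem}
Each summand counts a natural class.
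The number of $\lambda$ for which even the restriction of $\rho_\lambda$ to the alternating group fails to lift is $T(n)$.
Of the other obstructed partitions, $E(n)$ are chiral and $G(n)$ are not.

The formulas for $T(n)$ and $E(n)$, like the one for $b(n)$, are instances of a general result.
Let $f_{\lambda/\mu}$ be the number of standard tableaux of shape $\lambda/\mu$ (zero if $\mu\not\subseteq\lambda$), and let $f_\lambda=\dim V_\lambda$.
A function $\phi$ from the partitions of $m$ to an abelian group $A$ will always be extended to larger partitions by
\begin{equation}
  \label{eq:phi}
  \phi(\lambda)=\sum_{\mu\vdash m}f_{\lambda/\mu}\,\phi(\mu).
\end{equation}
Then \eqref{eq:phi} also holds with $m$ replaced by any integer between $m$ and $|\lambda|$, so we may assume that $m$ is a power of two.

\begin{theorem}
  \label{theorem:skew}
  Let $m=2^\ell$, suppose that $2A=0$, and let $0\neq a\in A$.
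  If $n$ has the expansion \eqref{eq:n}, then
  \begin{displaymath}
    \#\{\lambda\vdash n\mid \phi(\lambda)=a\}=F_m(\alpha,\beta,\delta).
  \end{displaymath}
  Among the partitions $\nu$ of $m+c$ with $\phi(\nu)=a$, $\alpha$ is the number that are $m$-cores and $\beta$ is the number that are not.
  The coefficient $\delta$ is the number of unordered pairs $\{\nu_1,\nu_2\}$ of partitions of $m+c$ with the same $m$-core and with $\phi(\nu_1)+\phi(\nu_2)=a$.
\end{theorem}
Taking $\phi(\lambda)=f_{\lambda/\mu}\bmod 2$ gives, for every $\mu$, a closed formula for the number of $\lambda\vdash n$ with $f_{\lambda/\mu}$ odd.
For $\mu=(1)$ this is the count of odd-dimensional representations due to Macdonald \cite{Macdonald} and McKay \cite{McKay}.
For $\mu=(1,1)$ it is \cite[Theorem~1]{APS}.

A chiral representation may still lift to the double cover $\Pin(V_\lambda)$ of $\mathrm O(V_\lambda)$.
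Let $b_{\Pin}(n)$ be the number of $\lambda\vdash n$ for which $\rho_\lambda$ has no such lift, with the conventions of \cite{GS}, where these representations are called aspinorial.
\begin{theorem}
  \label{theorem:pin}
  As $n\to\infty$,
  \begin{displaymath}
    b_{\Pin}(n)=\big(T(n)+G(n)+\tfrac12E(n)\big)\Big(1+O\Big(\frac{\log n}n\Big)\Big).
  \end{displaymath}
  The error term is zero if $n$ is even and $2^K+4\leq n<3\cdot2^{K-1}$ for some $K$.
  Both statements also hold for the number of $\lambda\vdash n$ with $w_2(\rho_\lambda)\neq0$.
\end{theorem}
The error term does not always vanish, and we do not have a closed formula for it.

Our last result allows any prime power as modulus.
\begin{theorem}
  \label{theorem:matrix}
  Let $p$ be a prime, $A$ a finite abelian $p$-group, $m\geq1$, and $\phi$ as in \eqref{eq:phi}.
  One can compute from $\phi$ an integer $\ell$, row vectors $\mathbf u_c$ for $0\leq c<p^\ell$, a column vector $\mathbf v$, and square matrices $M_0(q),\dotsc,M_{p-1}(q)$ over $\Q[q]$ with the following property.
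  If $n=c+n_\ell p^\ell+\dotsb+n_Kp^K\geq p^\ell$, with $0\leq n_j<p$, then
  \begin{displaymath}
    \#\{\lambda\vdash n\mid\phi(\lambda)\neq0\}=\mathbf u_c\,M_{n_\ell}(p^\ell)\,M_{n_{\ell+1}}(p^{\ell+1})\dotsm M_{n_K}(p^K)\,\mathbf v.
  \end{displaymath}
  For each $d\geq 1$, a formula of this kind, with $p=2$, gives the number of $\lambda\vdash n$ for which $w_1(\rho_\lambda),\dotsc,w_d(\rho_\lambda)$ are not all zero.
\end{theorem}
So for fixed $d$ this number can be found in $O(\log n)$ arithmetic operations.
It is $b(n)$ for $d=1$, and $b_{\Spin}(n)$ for $d=2$.

\section{Carries in the $2$-core Tower}
\label{sec:towers}
We use the theory of cores and quotients as presented in \cite{Olsson}, but index the entries of the tower by residue classes.

The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$ for $i\geq1$, and all other integers are \emph{gaps}.
Adding a rim hook of length $q$ (a \emph{$q$-hook}) amounts to moving a bead from $y-q$ to a gap $y$.
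The new cells have contents $y-q+1,\dotsc,y$, and we call $y$ the \emph{hand content} of the hook.
The $q$-quotient of $\lambda$ has one component for each \emph{runner} $y+q\Z$.
Adding a $q$-hook with hand content $y$ adds one cell to the component of that runner.

Let $\lambda^{[j]}$ be the $2^j$-core of $\lambda$, so that $\lambda^{[0]}=\emptyset$.
\emph{Row $j$} of the $2$-core tower of $\lambda$ is the $2^j$-quotient of $\lambda^{[j+1]}$.
It is a family of $2$-cores indexed by $\Z/2^j\Z$.
The \emph{residue} of a cell in this row is the index of the $2$-core containing it, and the \emph{weight} $\omega_j$ is the number of cells in the row.
Thus $\lambda^{[j+1]}$ is built from $\lambda^{[j]}$ by adding one $2^j$-hook for each cell of row $j$, with hand content congruent to the residue of that cell.
Every choice of rows, all but finitely many of them empty, comes from exactly one partition.

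Let $\theta_w(q)$ be the number of $q$-tuples of $2$-cores of total size $w$.
Since the $2$-cores are the staircases,
\begin{equation}
  \label{eq:theta}
  \theta_1(q)=q,\qquad\theta_2(q)=\binom q2,\qquad\theta_3(q)=\binom q3+q.
\end{equation}

Let $n=|\lambda|$ have binary digits $n_0,n_1,\dotsc$.
Define the \emph{carries} of $\lambda$ by $\gamma_j=\lfloor|\lambda^{[j]}|/2^j\rfloor$.
Since $|\lambda^{[j]}|\equiv n\bmod 2^j$, we have $\gamma_0=0$ and
\begin{equation}
  \label{eq:carry}
  \gamma_j+\omega_j=n_j+2\gamma_{j+1}.
\end{equation}
Exactly $\lfloor n/2^j\rfloor-\gamma_j$ hook lengths of $\lambda$ are divisible by $2^j$.
The hook length formula therefore gives Macdonald's expression \cite{Macdonald} for the $2$-adic valuation of $f_\lambda$ in the form
\begin{equation}
  \label{eq:val}
  v_2(f_\lambda)=\sum_{j\geq1}\gamma_j.
\end{equation}
For instance, $(4,2,2)$ is a $4$-core whose $2$-core is empty.
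Its non-zero carries are $\gamma_2=2$ and $\gamma_3=1$, and its dimension is $56$.

Let $m=2^\ell$.
For a partition $\kappa$ of size less than $m$, let $\kappa\langle y\rangle$ be the partition obtained by adding to $\kappa$ the unique $m$-hook whose hand content is congruent to $y$ modulo $m$.
The following theorem reads $\phi(\lambda)$ off the tower.
It extends the description of chiral partitions in \cite[Theorem~6]{APS}.

\begin{theorem}
  \label{theorem:towers}
  Suppose that $2A=0$, and that $n$ has the expansion \eqref{eq:n}.
  Let $\lambda\vdash n$ have $m$-core $\kappa$.
  Then $\phi(\lambda)=0$, unless $\omega_i=n_i$ for all $i>k$ and one of the following holds:
  \begin{enumerate}
  \item[(a)] $|\kappa|=c$, rows $\ell,\dotsc,k-1$ are empty, and row $k$ has one cell, of residue $y$.
    In this case $\phi(\lambda)=\phi(\kappa\langle y\rangle)$.
  \item[(b)] $|\kappa|=c$ and, for some $\ell\leq j<k$, rows $\ell,\dotsc,j-1$ and $k$ are empty, row $j$ has two cells, of residues $y$ and $y'$, and $\omega_i=1$ for $j<i<k$.
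    In this case $\phi(\lambda)=\phi(\kappa\langle y\rangle)+\phi(\kappa\langle y'\rangle)$.
  \item[(c)] $|\kappa|=m+c$, row $k$ is empty, and $\omega_i=1$ for $\ell\leq i<k$.
    In this case $\phi(\lambda)=\phi(\kappa)$.
  \end{enumerate}
  In particular, $\phi(\lambda)=0$ if $\gamma_i>1$ for some $i\geq\ell$, or if $\gamma_i>0$ for some $i>k$.
\end{theorem}
We deduce Theorem~\ref{theorem:skew} now, and prove Theorem~\ref{theorem:towers} in the next section.
\begin{proof}[Proof of Theorem~\ref{theorem:skew}]
  In each case the rows beyond $k$ can be filled in $P$ ways.
  There are $\pi_j$ ways to put one cell in each of the rows $j,\dotsc,k-1$.
  So case (a) contributes $P\beta2^{k-\ell}$ and case (c) contributes $P\alpha\pi_\ell$.
  In case (b) we have $y\not\equiv y'\bmod m$, because $a\neq0$.
  An unordered pair of distinct classes modulo $m$ arises from $4^{j-\ell}$ choices of row $j$.
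  Hence each $j$ contributes $P\delta4^{j-\ell}\pi_{j+1}$.
\end{proof}

\section{Skew Tableaux Modulo $2$}
\label{sec:skew}
The use of the Murnaghan--Nakayama rule in parity questions goes back at least to McKay \cite{McKay}.
We need it in the following form.
\begin{lemma}
  \label{lemma:MN}
  Suppose that $2A=0$, that $q$ is a power of two, and that $|\lambda|\geq m+q$.
  Then $\phi(\lambda)=\sum_\nu\phi(\nu)$, where $\nu$ runs over the partitions obtained from $\lambda$ by removing a $q$-hook.
\end{lemma}
\begin{proof}
  We have $\phi(\lambda)=\sum_{\nu\vdash|\lambda|-q}f_{\lambda/\nu}\phi(\nu)$, and $f_{\lambda/\nu}$ is the coefficient of the Schur function $s_\lambda$ in $p_1^qs_\nu$.
  The power sums satisfy $p_1^q\equiv p_q\bmod2$.
  The coefficient of $s_\lambda$ in $p_qs_\nu$ is $\pm1$ if $\lambda/\nu$ is a $q$-hook, and is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:towers}]
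  We use induction on $n$.
  If $n=m+c$, then either $\lambda$ is an $m$-core or $\lambda=\kappa\langle y\rangle$, and there is nothing to prove.

  If $r\geq2$, take $q=2^{k_r}$.
  Then $m\leq n-q<q$, so $\lambda$ has at most one $q$-hook.
  By Lemma~\ref{lemma:MN}, $\phi(\lambda)=\phi(\lambda^{[k_r]})$ if $\omega_{k_r}=1$, and $\phi(\lambda)=0$ otherwise.
  The result follows from the result for $n-q$.

  There remains $n=c+2^k$ with $k>\ell$.
  Take $q=2^{k-1}\geq m$.
  As $n<3q$, the $q$-quotient of $\lambda$ has at most two cells.
  We apply Lemma~\ref{lemma:MN} to each possibility.
  \begin{itemize}
  \item The quotient is empty.
    Then $\phi(\lambda)=0$, and none of (a)--(c) holds.
  \item The quotient has one cell.
    Then $\omega_{k-1}=1$, $\omega_k=0$ and $\phi(\lambda)=\phi(\lambda^{[k-1]})$.
    The partition $\lambda^{[k-1]}$ of $c+q$ is a $q$-core, so it is not of type (a).
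    The induction hypothesis gives (c), and (b) with $j<k-1$.
  \item The quotient has one cell on each of two runners $y+q\Z$ and $y'+q\Z$.
    Then $\lambda$ has two $q$-hooks, and removing either leaves a partition of $c+q$ of type (a).
    So $\phi(\lambda)=\phi(\kappa\langle y\rangle)+\phi(\kappa\langle y'\rangle)$, which is (b) with $j=k-1$.
  \item The quotient has $(2)$ or $(1,1)$ on one runner $y+q\Z$.
    Then $\lambda$ has a single $q$-hook, and $\phi(\lambda)=\phi(\kappa\langle y\rangle)$.
    Also, $\lambda$ arises from $\kappa$ by adding a $2q$-hook with hand content in $y+q\Z$.
    This is (a).\qedhere
  \end{itemize}
\end{proof}

The lifting problem is governed by the integers
\begin{displaymath}
  g_\lambda=f_{\lambda/(1,1)},\qquad t_\lambda=f_{\lambda/(3,1)}+f_{\lambda/(2,1,1)}.
\end{displaymath}
The first is the multiplicity of $-1$ as an eigenvalue of a transposition, so $\lambda$ is chiral exactly when $g_\lambda$ is odd.
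The second is $h_\lambda/2$ in the notation of \cite{GS}.
\begin{theorem}[{\cite[Theorem~1.1 and Sections~3 and~6]{GS}}]
  \label{theorem:GS}
  Let $\lambda\vdash n\geq4$.
  The restriction of $\rho_\lambda$ to the alternating group lifts to $\Spin(V_\lambda)$ if and only if $t_\lambda$ is even.
  The representation $\rho_\lambda$ lifts to $\Pin(V_\lambda)$ if and only if $t_\lambda$ is even and $g_\lambda\equiv0,3\bmod4$.
  The class $w_2(\rho_\lambda)$ vanishes if and only if $t_\lambda$ is even and $g_\lambda\equiv0,1\bmod4$.
\end{theorem}
Thus $\lambda$ is unobstructed if and only if $2\mid t_\lambda$ and $4\mid g_\lambda$.
From now on we define
\begin{align*}
  T(n)&=\#\{\lambda\vdash n\mid t_\lambda\text{ odd}\},\\
  E(n)&=\#\{\lambda\vdash n\mid t_\lambda\text{ even},\ g_\lambda\text{ odd}\},\\
  G(n)&=\#\{\lambda\vdash n\mid t_\lambda\text{ even},\ v_2(g_\lambda)=1\}.
\end{align*}
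Their sum is $b_{\Spin}(n)$, and we must show that they have the values stated in Theorem~\ref{theorem:spin}.

Until the end of Section~\ref{sec:pin} we take $m=4$ and $\phi(\lambda)=(g_\lambda,t_\lambda)\bmod2$.
Table~\ref{table}, obtained from the branching rule, lists all partitions of $4$, $5$, $6$ and $7$.
Reading $\alpha$, $\beta$ and $\delta$ from it, we find
\begin{displaymath}
  \begin{array}{c|cccc}
    a & c=0 & c=1 & c=2 & c=3\\ \hline
    (1,0) & (1,1,2) & (1,1,2) & (0,2,0) & (0,2,0)\\
    (0,1) & (0,1,2) & (0,1,2) & (2,2,8) & (2,2,8)\\
    (1,1) & (0,1,2) & (2,1,2) & (0,2,0) & (0,6,0)
  \end{array}
\end{displaymath}
By Theorem~\ref{theorem:skew}, the first line gives the formula for $E(n)$, and the sum of the other two gives the formula for $T(n)$.

\begin{table}[ht]
  \begin{displaymath}
    \renewcommand{\arraystretch}{1.15}
    \begin{array}{c|llll}
      \kappa & \kappa\langle0\rangle & \kappa\langle1\rangle & \kappa\langle2\rangle & \kappa\langle3\rangle\\ \hline
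      \emptyset & 1^4:(1,0) & 21^2:(2,1) & 31:(1,1) & 4:(0,0)\\
      1 & 5:(0,0) & 2^21:(3,1) & 32:(2,1) & 1^5:(1,0)\\
      2 & 2^21^2:(6,2) & 6:(0,0) & 3^2:(2,1) & 21^4:(4,1)\\
      1^2 & 51:(1,1) & 2^3:(3,1) & 1^6:(1,0) & 42:(3,2)\\
      3 & 321^2:(20,9) & 3^21:(10,5) & 7:(0,0) & 31^4:(10,4)\\
      21 & 2^31:(9,3) & 61:(1,1) & 21^5:(5,1) & 43:(5,3)\\
      1^3 & 51^2:(5,4) & 1^7:(1,0) & 32^2:(11,5) & 421:(15,9)\\ \hline
      \text{$4$-cores} & 2^2:(1,0) & 41:(1,1) & 31^2:(3,2) & 21^3:(3,1)\\
      & 41^2:(4,3) & 321:(8,4) & 31^3:(6,3)\\
      & 52:(4,3) & 41^3:(10,6) & 2^21^3:(10,3)
    \end{array}
  \end{displaymath}
  \caption{The entries $\lambda:(g_\lambda,t_\lambda)$ for $4\leq|\lambda|\leq7$.}
  \label{table}
\end{table}

\section{Proof of Theorem~\ref{theorem:spin}}
\label{sec:spin}
It remains to evaluate $G(n)$.
Most of the towers it counts have the carries of a chiral partition, with one carry raised by one.
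Lemma~\ref{lemma:raise} records the effect of this change.
Lemmas~\ref{lemma:01} and~\ref{lemma:23} then treat $c\in\{0,1\}$ and $c\in\{2,3\}$.

As in \cite{APS}, we control $v_2(g_\lambda)$ through the contents of rim hooks.
Let $C(\lambda)$ be the sum of the contents of the cells of $\lambda$, and let $D(\lambda)=\binom{|\lambda|}2-C(\lambda)$.
By \cite[Theorem~8]{APS},
\begin{equation}
  \label{eq:g}
  g_\lambda=\frac{f_\lambda D(\lambda)}{n(n-1)}.
\end{equation}
If a $q$-hook with hand content $y$ is added to a partition, and the result has size $l$, then $D$ increases by
\begin{equation}
  \label{eq:D}
  \sum_{i=0}^{q-1}\big((l-1-i)-(y-i)\big)=q(l-1-y).
\end{equation}

The next lemma is the count that also underlies Khanna's enumeration of the dimensions congruent to $2$ modulo $4$ \cite{Keven}.
\begin{lemma}
  \label{lemma:raise}
  For fixed $n$ and $i\geq1$, raising $\gamma_i$ by one replaces $(\omega_{i-1},\omega_i)$ by $(\omega_{i-1}+2,\omega_i-1)$ and changes no other weight.
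  If $\omega_i=1$, the number of ways to fill these two rows is multiplied by $(2^{i-1}-1)/4$ when $\omega_{i-1}=0$, and by $u_{i-1}$ when $\omega_{i-1}=1$.
\end{lemma}
\begin{proof}
  The first claim follows from \eqref{eq:carry}.
  With $q=2^{i-1}$, the two ratios are $\theta_2(q)/(2q)$ and $\theta_3(q)/(2q^2)$, which are evaluated by \eqref{eq:theta}.
\end{proof}
We will twice use the identity
\begin{equation}
  \label{eq:u}
  2^{k-1}\Big(u_k-\frac{2^k-1}4\Big)=-\frac{4^{k-1}-1}3.
\end{equation}

\begin{lemma}
  \label{lemma:01}
  The formula for $G(n)$ holds when $c\in\{0,1\}$.
\end{lemma}
\begin{proof}
  Given $\lambda\vdash n$, let $j$ be the largest integer with $|\lambda^{[j]}|\leq1$.
  Then $0\leq j\leq k$, $\gamma_i=0$ for $i\leq j$, and $\gamma_i\geq1$ for $j<i\leq k$.
  So $x=v_2(f_\lambda)-(k-j)$ is non-negative.
  Since $D(\lambda^{[j]})=0$, \eqref{eq:D} shows that $D'=D(\lambda)/2^j$ is an integer.
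  As $v_2(n(n-1))=k$, \eqref{eq:g} gives
  \begin{equation}
    \label{eq:vg}
    v_2(g_\lambda)=x+v_2(D').
  \end{equation}
  We may therefore assume that $x\leq1$.

  Let $Z_i$ be the sum of $c-1-y$ over the cells of row $i$, where $y$ is the residue of the cell.
  For $j\geq 1$, all sizes $l$ that occur in building $\lambda$ from $\lambda^{[j]}$ are congruent to $c$ modulo $2^j$.
  Hence, by \eqref{eq:D},
  \begin{equation}
    \label{eq:Z}
    D'\equiv Z_j\bmod2\quad(j\geq1),\qquad D'\equiv Z_j+2Z_{j+1}\bmod4\quad(j\geq2).
  \end{equation}
  If $j=0$, then $\gamma_1\in\{1,2\}$ and $c+2\gamma_1$ is a triangular number.
  This forces $c=\gamma_1=1$ and $\lambda^{[1]}=(2,1)$.
  Then $D'$ is odd, because $D((2,1))=3$.

  \emph{Suppose that $x=0$.}
  By \eqref{eq:carry}, $\lambda$ falls under case (a), (b) or (c) of Theorem~\ref{theorem:towers} according as $j=k$, $2\leq j<k$ or $j\leq1$.
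  We need $\phi(\lambda)=0$ and $D'\equiv2\bmod4$.

  In case (c), Table~\ref{table} shows that $g_\lambda$ is odd.
  In case (a), it shows that $\phi(\lambda)=0$ if and only if $y\equiv c-1\bmod4$.
  Then $D'\equiv2Z_{k+1}\bmod4$, so row $k+1$ must be non-empty, and the parity of the residue of its cell is prescribed.
  This gives
  \begin{equation}
    \label{eq:part1}
    \eta P2^{k-3}
  \end{equation}
  partitions.
  In case (b), the four values $\phi(\kappa\langle y\rangle)$ are distinct, so $\phi(\lambda)=0$ if and only if $y\equiv y'\bmod4$.
  Then $D'\equiv2(c-1-y)+2Z_{j+1}\bmod4$.
  Whatever the other rows are, exactly two classes of $y$ modulo $4$ are allowed, giving $2\binom{2^{j-2}}2$ choices for row $j$.
  So case (b) contributes
  \begin{equation}
    \label{eq:part2}
    P\sum_{j=2}^{k-1}(4^{j-2}-2^{j-2})\pi_{j+1}.
  \end{equation}

  The chiral partitions are those with $x=0$ and $D'$ odd.
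  By \eqref{eq:Z} and the remark on $j=0$, the number $B_j$ of them with a given $j$ is
  \begin{equation}
    \label{eq:B}
    B_0=cP\pi_1,\qquad B_j=P4^{j-1}\pi_{j+1}\quad(0<j<k),\qquad B_k=P2^{k-1}.
  \end{equation}
  These numbers add up to $b(n)$.

  \emph{Suppose that $x=1$.}
  The carries are those of the case $x=0$ with the same $j$, except that one carry $\gamma_i$ with $i>j$ has been raised.
  We have $i\geq2$, since $\gamma_1=1$ when $j=0$.
  By the last statement of Theorem~\ref{theorem:towers}, $t_\lambda$ is even.
  So the only condition is that $D'$ be odd, and it concerns row $j$ alone.
  By Lemma~\ref{lemma:raise}, row $i$ must have been non-empty before the change.
  Thus $j<i<k$ or $i\in I$, and that row had weight one.
  For each such pair $(j,i)$, the number of partitions is $B_j$ times a factor, as follows.
  \begin{itemize}
  \item If $i>j+1$, the weight of row $j$ is unchanged, and the factor is that of Lemma~\ref{lemma:raise}.
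  \item If $i=j+1$ and $j=k$, the weight of row $k$ goes from $1$ to $3$.
    In a row of odd weight, adding one to every residue changes the parity of $Z_k$.
    So half of all fillings are allowed, both before and after the change, and the factor is $u_k$.
  \item If $i=j+1<k$, then $j\geq1$; put $h=2^{j-1}$.
    Before the change there were $h^2$ choices for row $j$ and $4h$ for row $j+1$.
    Afterwards row $j+1$ is empty, and row $j$ needs one cell with residue of one parity and three with residues of the other.
    The factor is $2h\theta_3(h)/(4h^3)=u_{j-1}$.
  \end{itemize}
  The pairs with $i<k$ give $P$ times the second and third terms of $G_0$.
  For fixed $j$, the factors for $i\in I$ add up to $R$, with one exception: if $j=k$ and $\eta=1$, the factor for $i=k+1$ is $u_k$ instead of $(2^k-1)/4$.
  By \eqref{eq:u}, the pairs with $i\in I$ therefore give $R\,b(n)-\eta P(4^{k-1}-1)/3$.
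  Adding \eqref{eq:part1} and \eqref{eq:part2} completes the proof.
\end{proof}

\begin{lemma}
  \label{lemma:23}
  The formula for $G(n)$ holds when $c\in\{2,3\}$.
\end{lemma}
\begin{proof}
  Now \eqref{eq:g} gives $v_2(g_\lambda)=v_2(f_\lambda)+v_2(D(\lambda))-1$, so we may assume that $v_2(f_\lambda)\leq2$.
  Then $\gamma_2\leq1$, because $\gamma_2\geq2$ forces $\gamma_3\geq1$ by \eqref{eq:carry}.
  Let $\kappa$ be the $4$-core of $\lambda$, which has size $c+4\gamma_2$, and put $x=\sum_{i\geq3}\gamma_i$.
  By \eqref{eq:val} and \eqref{eq:D},
  \begin{displaymath}
    v_2(f_\lambda)=v_2(f_\kappa)+x,\qquad D(\lambda)\equiv D(\kappa)\bmod4.
  \end{displaymath}

  \emph{Suppose that $|\kappa|=c+4$.}
  Then $f_\lambda$ is even.
  So $v_2(g_\lambda)=1$ requires $4\nmid D(\kappa)$, and in that case $v_2(g_\lambda)=v_2(g_\kappa)+x$.
  All six $4$-cores of size $6$ or $7$ have $g_\kappa$ even, so we need $x=0$ and $v_2(g_\kappa)=1$.
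  Then $k=2$ by \eqref{eq:carry}, we are in case (c) of Theorem~\ref{theorem:towers}, and $t_\lambda\equiv t_\kappa\bmod 2$.
  Table~\ref{table} leaves only $\kappa=(4,1,1,1)$, for which $D(\kappa)=21$.
  We obtain $P$ partitions if $(c,k)=(3,2)$, and none otherwise.

  \emph{Suppose that $\kappa=(c)$.}
  Then $4\mid D(\lambda)$, so we need $x=0$ and $v_2(D(\lambda))=2$.
  This is case (a), and $D(\lambda)\equiv2^k(c-1-y)\bmod8$ by \eqref{eq:D}.
  So we need $k=2$ and $y\equiv c\bmod2$.
  By Table~\ref{table}, exactly one of these two residues makes $t_\lambda$ even.
  We obtain $P$ partitions if $k=2$, and none otherwise.

  \emph{Suppose that $\kappa$ is one of the other $c-1$ partitions of $c$.}
  For $\kappa=(1,1)$, $(2,1)$ and $(1,1,1)$, the pair $(f_\kappa,D(\kappa))$ is $(1,2)$, $(2,3)$ and $(1,6)$ respectively.
  In each case $v_2(g_\lambda)=x$.
  The towers with $x=0$ number $(c-1)2^kP=b(n)$.
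  For $x=1$, one carry $\gamma_i$ is raised, where $i\geq3$ and $n_i=1$.

  If $i\in I$, then $t_\lambda$ is even by Theorem~\ref{theorem:towers}.
  Row $k$ has weight one before the change.
  So by Lemma~\ref{lemma:raise} and \eqref{eq:u}, these $i$ contribute
  \begin{displaymath}
    b(n)\Big(R+\eta\Big(u_k-\frac{2^k-1}4\Big)\Big)=R\,b(n)+\eta PG_1.
  \end{displaymath}
  If $i=k\geq3$, we are in case (b) with $j=k-1$, and there are $(c-1)\binom{2^{k-1}}2P$ towers.
  We must discard those with $t_\lambda$ odd.
  By Table~\ref{table}, there are none for $\kappa=(2,1)$.
  For $\kappa=(1^c)$ they come from four pairs of classes modulo $4$, so there are $4\cdot4^{k-3}P$ of them.

  For every $k$, the contributions other than those from $i\in I$ add up to $PG_0$.
\end{proof}
Together with Section~\ref{sec:skew}, Lemmas~\ref{lemma:01} and~\ref{lemma:23} prove Theorem~\ref{theorem:spin}.

\section{Lifting to the Pin Group}
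\label{sec:pin}
Let $\chi:\Q^*\to\{\pm1\}$ be the homomorphism with $\chi(2)=1$ and $\chi(u)\equiv u\bmod4$ for odd integers $u$.
Let $\mathcal E$ be the set of partitions counted by $E(n)$, and put
\begin{displaymath}
  \Delta(n)=\sum_{\lambda\in\mathcal E}\chi(g_\lambda).
\end{displaymath}
By Theorem~\ref{theorem:GS},
\begin{equation}
  \label{eq:pin}
  b_{\Pin}(n)=T(n)+G(n)+\tfrac12E(n)+\tfrac12\Delta(n).
\end{equation}
Changing the sign of $\Delta(n)$ gives the number of $\lambda$ with $w_2(\rho_\lambda)\neq0$.

We estimate $\Delta(n)$ by summing over the position of the longest hook in the tower.
Khanna \cite{Kodd} used this device for odd-dimensional partitions, and Lemma~\ref{lemma:S}(ii) extends a cancellation that he found in that setting.

Let $q\geq4$ be a power of two and $\mu$ a $q$-core.
Let $Y$ consist of the smallest gap of $\mu$ on each of the $q$ runners.
For $y\in Y$, let $\mu_y$ be obtained from $\mu$ by adding the $q$-hook with hand content $y$.
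Let $y^*$ be the element of $Y$ congruent to $y+q/2$ modulo $q$.
\begin{lemma}
  \label{lemma:sign}
  We have $\sum_{y\in Y}\chi(f_{\mu_y})=\pm S(\mu)$, where
  \begin{displaymath}
    S(\mu)=\sum_{y\in Y}(-1)^{\#\{z\in Y\mid z<y\}}\chi(y-y^*).
  \end{displaymath}
\end{lemma}
\begin{proof}
  Translate all beads by a large multiple of $q$, and let $X$ be the set of non-negative ones.
  The product of the hook lengths of $\mu$ is $H(\mu)=\prod_{x\in X}x!\big/\prod_{x<x'}(x'-x)$.
  Moving the bead at $y-q$ to $y$ multiplies the numerator by $\prod_{a=0}^{q-1}(y-a)$.
  A runner with beads $a,a+q,\dotsc,z-q$, where $0\leq a<q$ and $z\neq y$, multiplies the denominator by a telescoping product equal to $(y-a)/|y-z|$.
  The other beads on the runner of $y$ multiply it by $(y-a)/q$, for the corresponding $a$.
  Hence
  \begin{displaymath}
    H(\mu_y)=q\,H(\mu)\prod_{z\in Y\setminus\{y\}}|y-z|.
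  \end{displaymath}
  For $z\neq y,y^*$, the difference $y-z$ is not divisible by $q/2$, so $\chi(y-z)$ depends only on its class modulo $q$.
  The product of these values is therefore independent of $y$.
  Removing the absolute values contributes $(-1)^{\#\{z>y\}}=-(-1)^{\#\{z<y\}}$.
  The lemma now follows from the hook length formula.
\end{proof}

\begin{lemma}
  \label{lemma:S}
  \textup{(i)} If $\mu$ can be built from $\emptyset$ by adding $h$ rim hooks, then $|S(\mu)|\leq8h+2$.

  \textup{(ii)} If $|\mu|<q/2$ and the $2$-core of $\mu$ is empty, then $S(\mu)=0$.
\end{lemma}
\begin{proof}
  (i) An integer $y$ lies in $Y$ exactly when $y$ is a gap and $y-q$ is a bead.
  The bead sets of $\mu$ and $\emptyset$ differ in at most $2h$ places, so $Y$ and $Y_0=\{0,\dotsc,q-1\}$ differ in at most $4h$ places.
  As $|Y|=|Y_0|$, we get $|Y_0\setminus Y|\leq2h$.
  Call $y\in Y_0$ regular if both elements of $Y_0$ congruent to $y$ modulo $q/2$ lie in $Y$.
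  At least $q-4h$ elements are regular.
  They form at most $4h+2$ runs of consecutive integers, each contained in one half of $Y_0$.
  Along a run $y-y^*$ is constant, so the terms of $S(\mu)$ alternate.
  Each run thus contributes at most $1$ in absolute value, and there are at most $4h$ other terms.

  (ii) Put $M=q/2$.
  Both $|\mu|$ and $M$ are even, so $|\mu|\leq M-2$.
  Let $a$ be the number of parts of $\mu$, rounded up to an even integer, and let $W=\{-a,\dotsc,M-a-1\}$.
  All integers below $W$ are beads, and all integers above $W$ are gaps.
  Let $W_1$ and $W_0$ be the sets of beads and gaps in $W$.
  Their sizes $a$ and $M-a$ are even.
  In increasing order, $Y$ consists of the three blocks
  \begin{displaymath}
    W_0,\qquad W+M,\qquad W_1+2M.
  \end{displaymath}
  We have $y-y^*=-M$ on $W_0$ and on $W_1+M$, and $y-y^*=M$ elsewhere.
  The first and last blocks give alternating sums of even length, which vanish.
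  The middle block gives
  \begin{displaymath}
    \sum_{x\in W_0}(-1)^x-\sum_{x\in W_1}(-1)^x=-2\sum_{x\in W_1}(-1)^x.
  \end{displaymath}
  The last sum is unchanged by removing $2$-hooks, and is zero for the empty partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:pin}]
  Put $L=k_r$ if $r\geq2$, and $L=k-1$ if $r=1$.
  Then $q=2^L>n/4$.
  Call $\lambda\in\mathcal E$ \emph{free} if $\omega_L=1$ and $v_2(D(\lambda))\leq L-2$; this requires $L\geq2$.

  Let $\lambda$ be free, and let $\mu=\lambda^{[L]}$.
  By Theorem~\ref{theorem:towers}, row $L$ is the last non-empty row, and $\phi(\lambda)$ does not depend on the residue of its cell.
  So all $q$ partitions $\mu_y$ lie in $\mathcal E$.
  By \eqref{eq:D}, the integers $D(\mu_y)$ are congruent modulo $q$.
  Hence all the $\mu_y$ are free, and $\chi(D(\mu_y))$ is independent of $y$.
  By \eqref{eq:g} and Lemma~\ref{lemma:sign}, this family contributes $\pm S(\mu)$ to $\Delta(n)$.
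  The tower of $\mu$ has $O(\log n)$ cells, and there are at most $E(n)/q$ families.
  By Lemma~\ref{lemma:S}(i), the free partitions contribute $O(E(n)\log n/n)$.

  By \eqref{eq:g}, a chiral partition has $v_2(D(\lambda))\leq k$.
  So if $k_r\geq k+2$, every member of $\mathcal E$ is free.
  Suppose instead that $k_r\leq k+1$, so that $P\leq n<2^{k+2}$.
  If $c\in\{2,3\}$, then $E(n)=2^{k-1}P\leq n^2$.
  If $c\in\{0,1\}$, then $v_2(D(\lambda))=j$ in the notation of Lemma~\ref{lemma:01}, and $\lambda$ is free whenever $j\leq k-3$.
  By \eqref{eq:B}, the number of members of $\mathcal E$ that are not free is therefore $O(n^4)$ in either case.
  But $T(n)\geq4\pi_3=2^{\binom k2-1}$ for $k\geq3$, so $n^4=O(T(n)/n)$ for these $n$.
  With \eqref{eq:pin}, this proves the estimate.

  Finally, let $n$ be even with $2^K+4\leq n<3\cdot2^{K-1}$.
  Then $L=k_r=K\geq k+2$, so all members of $\mathcal E$ are free, and $|\mu|=n-2^K<q/2$.
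  By Theorem~\ref{theorem:towers} and Table~\ref{table}, a chiral partition of even size has $4$-core $\emptyset$, $(1,1)$ or $(2,2)$.
  Its $2$-core is thus empty, and Lemma~\ref{lemma:S}(ii) gives $\Delta(n)=0$.
\end{proof}

\section{Prime Powers and Higher Stiefel--Whitney Classes}
\label{sec:higher}
In this section $\lambda^{[j]}$ is the $p^j$-core of $\lambda$.
Rows, residues, carries and the numbers $\theta_w(q)$ are defined as in Section~\ref{sec:towers}, with $p$ in place of $2$.
Equations \eqref{eq:carry} and \eqref{eq:val} hold with the same change.
Each $\theta_w(q)$ is a polynomial in $q$, being a coefficient of the $q$th power of a series with constant term $1$.
We will read the tower one row at a time, and show that a bounded amount of information decides whether $\phi(\lambda)=0$.

Let $\Lambda$ be the group of integer vectors indexed by the partitions of $m$, and let $\mathbf f(\lambda)=(f_{\lambda/\mu})_{\mu\vdash m}\in\Lambda$.
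Then $\phi(\lambda)=0$ if and only if $\mathbf f(\lambda)$ lies in the kernel $\mathcal K$ of the homomorphism $\Lambda\to A$ defined by $\phi$.
Choose $e$ with $p^eA=0$, so that $p^e\Lambda\subseteq\mathcal K$.
Let $\mathbf C(\lambda)=(C_0,\dotsc,C_{m-1})$, where $C_a$ is the sum of the $a$th powers of the contents of $\lambda$.

\begin{lemma}
  \label{lemma:poly}
  There are a positive integer $Z$, a $\Lambda$-valued function $\mathbf s$ on partitions, and a vector $Q$ of integer polynomials with the following properties.
  \begin{enumerate}
  \item[(i)] If $|\lambda|<m$, then $\mathbf s(\lambda)=0$.
    If $|\lambda|=n\geq m$, then
    \begin{displaymath}
      \mathbf f(\lambda)=\frac{f_\lambda\,\mathbf s(\lambda)}{Z\,n(n-1)\dotsm(n-m+1)}.
    \end{displaymath}
  \item[(ii)] Adding to $\lambda$ a $q$-hook with hand content $y$ increases $\mathbf s$ by $q\,Q(\mathbf C(\lambda),y,q)$, and does not change $Z\mathbf C$ modulo $q$.
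  \end{enumerate}
\end{lemma}
\begin{proof}
  For $\mu\vdash m$, the shifted Schur function $s^*_\mu(\lambda)$ vanishes unless $\mu\subseteq\lambda$, and equals $n(n-1)\dotsm(n-m+1)f_{\lambda/\mu}/f_\lambda$ when $n\geq m$ \cite[Theorems~3.1 and~8.1]{OO}.
  Like every shifted symmetric function of degree $m$ over $\Q$, it is a rational polynomial in $C_0,\dotsc,C_{m-1}$ \cite{KO}.
  The hook increases $C_a$ by $\sum_{i=0}^{q-1}(y-i)^a$, which is $q$ times a rational polynomial in $y$ and $q$.
  So it increases $s^*_\mu$ by $q$ times a rational polynomial in $\mathbf C(\lambda)$, $y$ and $q$.
  Let $Z$ be a common denominator of all these polynomials, and put $\mathbf s=(Zs^*_\mu)_{\mu\vdash m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:matrix}]
  Choose $\ell_0\geq1$ with $p^{\ell_0}\geq m$, and put
  \begin{displaymath}
    \zeta=v_p(Z),\qquad N=e+\zeta+m\ell_0,\qquad\ell=N+\zeta.
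  \end{displaymath}
  Let $\epsilon_i$ be the number of multiples of $p^i$ among $n,n-1,\dotsc,n-m+1$.
  Let $z_j$ be the number of $i\in\{1,\dotsc,j\}$ with $|\lambda^{[i]}|<m$, and set
  \begin{displaymath}
    x_j=z_j+\sum_{i=1}^j(\gamma_i-\epsilon_i),\qquad\sigma_j=p^{-z_j}\,\mathbf s(\lambda^{[j]}).
  \end{displaymath}
  These quantities depend only on $\lambda^{[j]}$, because $n\equiv|\lambda^{[j]}|\bmod p^j$.
  Since $\mathbf s(\lambda^{[z_j]})=0$, Lemma~\ref{lemma:poly}(ii) gives $\sigma_j\in\Lambda$.
  When $p^j>n\geq m$, Lemma~\ref{lemma:poly}(i) and \eqref{eq:val} show that $\mathbf f(\lambda)$ is a $p$-adic unit times $p^{x_j-\zeta}\sigma_j$.
  As $\Lambda/\mathcal K$ is a $p$-group, we conclude that
  \begin{equation}
    \label{eq:test}
    \phi(\lambda)=0\iff p^{x_j-\zeta}\sigma_j\in\mathcal K\qquad(p^j>n).
  \end{equation}

  For $i\geq\ell_0$, we have $\epsilon_i=1$ if the remainder of $n$ modulo $p^i$ is less than $m$, and $\epsilon_i=0$ otherwise.
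  So $z_i=z_{i-1}+1$ exactly when $(\gamma_i,\epsilon_i)=(0,1)$, and hence
  \begin{equation}
    \label{eq:x}
    x_i-x_{i-1}=\max(\gamma_i-\epsilon_i,0)\qquad(i\geq\ell_0).
  \end{equation}
  In particular, $x_j\geq-m\ell_0$ for all $j$.

  For $j\geq\ell$, call $\lambda^{[j]}$ \emph{live} if $x_j<e+\zeta$.
  By \eqref{eq:test} and \eqref{eq:x}, if $\phi(\lambda)\neq0$ then $\lambda^{[j]}$ is live for all $j\geq\ell$.
  Also by \eqref{eq:x}, a live core has $\gamma_j\leq N$.
  Define the \emph{state} of a live core to be
  \begin{displaymath}
    \big(\gamma_j,\ \epsilon_j,\ x_j,\ p^{j-z_j}\bmod p^N,\ \mathbf C(\lambda^{[j]})\bmod p^N,\ \sigma_j\bmod p^N\big).
  \end{displaymath}
  It lies in a finite set that does not depend on $j$ or $n$.

  Define the \emph{type} of row $j$ to be $(a_y)_{y\in\Z/p^N\Z}$, where $a_y$ is the number of its cells with residue congruent to $y$ modulo $p^N$.
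  The number of rows of this type is $\prod_y\theta_{a_y}(p^{j-N})$.
  We claim that the state of $\lambda^{[j]}$ and the type of row $j$ determine the digit $n_j$, whether $\lambda^{[j+1]}$ is live, and if so its state, by a rule independent of $j$.

  Indeed, $\gamma_j+\sum_ya_y=n_j+p\gamma_{j+1}$ determines $n_j$ and $\gamma_{j+1}$.
  Next, $\epsilon_{j+1}$ equals $\epsilon_j$ if $n_j=0$, and is $0$ otherwise.
  This determines $x_{j+1}$ and $z_{j+1}-z_j$, and hence the fourth entry of the state.
  Since $j\geq N+\zeta$, adding a $p^j$-hook does not change $\mathbf C$ modulo $p^N$.
  If $z_{j+1}>z_j$, then $\sigma_{j+1}=0$.
  Otherwise, Lemma~\ref{lemma:poly}(ii) gives
  \begin{displaymath}
    \sigma_{j+1}\equiv\sigma_j+p^{j-z_j}\sum_ya_y\,Q\big(\mathbf C(\lambda^{[j]}),y,0\big)\bmod p^N.
  \end{displaymath}
  This proves the claim.

  The rows and columns of our matrices are indexed by states.
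  An entry of $M_i(q)$ is the sum of $\prod_y\theta_{a_y}(q/p^N)$ over the types that lead from the first state to the second and produce the digit $i$.
  The sum is finite, since the two states and the digit determine $\sum_ya_y$.
  Let $\mathbf u_c$ record the number of live $p^\ell$-cores in each state whose size is congruent to $c$ modulo $p^\ell$.
  These cores have size less than $(N+1)p^\ell$, so they can be listed.
  Let $\mathbf v$ be the indicator vector of the states with $\gamma=0$ and $p^{x-\zeta}\sigma\notin\mathcal K$.
  The last condition depends only on $\sigma$ modulo $p^N$, because $x-\zeta+N\geq e$.

  The matrix product in the theorem now counts the towers with rows $0,\dotsc,K$ whose size is congruent to $n$ modulo $p^{K+1}$, which are live at every stage, and which satisfy $\gamma_{K+1}=0$ and $p^{x_{K+1}-\zeta}\sigma_{K+1}\notin\mathcal K$.
  The condition $\gamma_{K+1}=0$ says that the size is exactly $n$.
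  By \eqref{eq:test}, these are the towers of the partitions of $n$ with $\phi(\lambda)\neq0$.

  For the last assertion we restrict to $S_{2d}$, as in \cite{BGS}.
  Take $m=2d$, and let $A$ be the multiplicative group of elements with constant term $1$ in the ring $H^*(S_m,\Z/2\Z)$ truncated above degree $d$.
  This is a finite abelian $2$-group.
  Let $\phi(\mu)$ be the truncated total Stiefel--Whitney class of $\rho_\mu$.
  By the branching rule and the Whitney sum formula, $\phi(\lambda)$ is the truncated total class of $\rho_\lambda|_{S_m}$.
  By Nakaoka's theorem \cite[Corollary~6.7]{Nakaoka}, restriction $H^i(S_n,\Z/2\Z)\to H^i(S_{2d},\Z/2\Z)$ is an isomorphism for $i\leq d$ and $n\geq2d$.
  So $\phi(\lambda)$ is the identity of $A$ exactly when $w_1(\rho_\lambda),\dotsc,w_d(\rho_\lambda)$ all vanish.
\end{proof}

\end{document}
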